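\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{{\cal F}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\begin{document}
\title{Reliability of stochastic Hodgkin-Huxley models\\ under strong noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neuron is reliable if its response to a fixed realization of a random stimulus forgets the initial state. We prove that the Hodgkin-Huxley neuron, with its classical rate functions and constants, is reliable as soon as the noise in its input is strong enough, whatever bounded signal the input carries. Almost surely all trajectories merge at an exponential rate, the top Lyapunov exponent is negative, the random attractor is a single point, and all trials eventually produce the same spikes up to exponentially small timing errors. The same holds for every finite network of conductance-based neurons with monotone unbounded gating rates, coupled by gap junctions and current-based synapses of any strength. The proof rests on the roughness of Brownian paths. Two counterexamples show that a large input is not sufficient by itself.
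\end{abstract}

\section{Introduction}

This paper is about the long time behavior of single trajectories of a noisy Hodgkin-Huxley neuron. We fix one realization of the stimulus, present it to the neuron in all of its possible initial states, and ask whether the responses end up being the same.

Neuroscientists call this property \emph{reliability}. Bryant and Segundo 1976 and Mainen and Sejnowski 1995 observed that a real neuron which receives the same fluctuating current several times fires at nearly the same instants in each trial. Under a constant current its spike times drift apart. Any coding of a stimulus by spike times depends on this effect. For Hodgkin-Huxley type equations it has been seen in simulations, see Pakdaman and Tanabe 2001 and Zhou and Kurths 2003. The preprint arXiv:2308.09342 shows analytically that the Hodgkin-Huxley neuron has a random attractor, and numerically that this attractor is a point. We know of no proof of the latter fact at any noise level.

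H\"opfner, L\"ocherbach and Thieullen 2012 introduced a Hodgkin-Huxley model whose input is a diffusion carrying a periodic signal, and obtained local transition densities. They asked what the noise enables the system to do, and what its paths typically look like in the long run. At the level of laws, the second question was answered by periodic ergodicity, see H\"opfner, L\"ocherbach and Thieullen 2016a,b, Holbach 2020 and H\"opfner 2023. Ergodicity says that all trials have the same statistics. It does not say whether two trials with the same stimulus have the same spikes.

The available approaches to reliability do not reach this model. Brette and Guigon 2003 consider one-dimensional spiking models, and Teramae and Tanaka 2004 use a phase reduction for weak noise. Bin, Cecconi and Marconi 2025 give contraction criteria for FitzHugh-Nagumo systems. The closest result is due to Cecconi, Bin, Marconi and Sepulchre 2025. They prove reliability of conductance-based neurons under sparse synaptic impulses, assuming that the rest state is globally stable. The general theory of Flandoli, Gess and Scheutzow 2017 gives synchronization by strong nondegenerate noise when the drift is contracting outside a bounded set. Here the noise is degenerate and the drift is not of this type. Liu and Sun 2025 allow degenerate noise, but their criteria take local stability as a hypothesis, and local stability is the main difficulty. It cannot be taken for granted: noise can make neuron models unreliable (Goldobin and Pikovsky 2006, Lin, Shea-Brown and Young 2009), and strong degenerate noise can destabilize a stable system (Coti Zelati and Hairer 2021).

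We show in Theorem \ref{theo:hh} that the Hodgkin-Huxley neuron is reliable for all sufficiently large noise intensities. Nothing is assumed about the noiseless dynamics, which may be oscillatory, multistable or chaotic. Corollaries \ref{cor:spikes} and \ref{cor:attr} draw the consequences for spike trains and for the random attractor. Theorem \ref{theo:net} extends all this to networks of general conductance-based neurons. The result is asymptotic in the noise intensity, and we do not compute the threshold.

The feedback from the gates to the voltage does not become small when the input becomes large, and Theorem \ref{theo:sharp} shows that it can destroy reliability at arbitrarily large amplitudes. The idea of our proof is to view a gate as a function of a constant shift of the voltage path. This function is monotone. For a Brownian path of large amplitude it converges to a pure jump function, so its difference quotients tend to zero in probability. We combine this local effect with a control argument for distant trajectories. The division into local stability and contraction of large sets follows Flandoli, Gess and Scheutzow 2017, and the two parts are joined as in the weak Harris theorem of Hairer, Mattingly and Scheutzow 2011.

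Section \ref{sec:main} presents the models and the results, and Section \ref{sec:disc} discusses them. Section \ref{sec:gate} studies one gate driven by a Brownian motion. Theorems \ref{theo:net} and \ref{theo:hh} are proved in Section \ref{sec:proof}, the corollaries in Section \ref{sec:cor} and Theorem \ref{theo:sharp} in Section \ref{sec:sharp}. Two standard estimates are left to the appendix.

\section{Stochastic Hodgkin-Huxley system and conductance-based networks. Main results.}\label{sec:main}

\subsection{HH with stochastic input}

We use the constants of H\"opfner, L\"ocherbach and Thieullen 2012. The system with input $d\xi_t$ is
$$
\left\{\begin{array}{l}
dV_t = d\xi_t-\left[\,36\,n_t^4(V_t+12)+120\,m_t^3h_t(V_t-120)+0.3\,(V_t-10.6)\,\right]dt,\\[2pt]
dj_t=\left[\,\al_j(V_t)(1-j_t)-\beta_j(V_t)\,j_t\,\right]dt,\qquad j=n,m,h,
\end{array}\right.\leqno{\rm (HH)}
$$
on $E=\R\times[0,1]^3$, with the classical rates
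$$
\begin{array}{ll}
\al_n(v)=\frac{0.1-0.01v}{\exp(1-0.1v)-1}, & \beta_n(v)=0.125\,e^{-v/80},\\[4pt]
\al_m(v)=\frac{2.5-0.1v}{\exp(2.5-0.1v)-1}, & \beta_m(v)=4\,e^{-v/18},\\[4pt]
\al_h(v)=0.07\,e^{-v/20}, & \beta_h(v)=\frac1{\exp(3-0.1v)+1}.
\end{array}
$$
(The minus sign in $\al_h$ is missing in the display of that paper.) Let $S$ be a bounded measurable signal, $B$ a standard Brownian motion and $\tau,\ga>0$. The input is either their Ornstein-Uhlenbeck type diffusion or a white noise current:
\begin{equation}\label{eq:input}
d\xi_t=(S(t)-\xi_t)\,\tau\,dt+\ga\sqrt\tau\,dB_t\qquad\mbox{or}\qquad d\xi_t=S(t)\,dt+\ga\,dB_t .
\end{equation}
Write $X_t(x)$ for the solution of (HH) starting from $x\in E$. The same path $\xi$ is used for all $x$. Throughout, $|\cdot|$ is the maximum norm.

\subsection{Reliability of the stochastic HH system}

\begin{theo}\label{theo:hh}
Fix $\tau,s_0>0$ and $0<\ka<0.3$. There are $\ga_0,c>0$ such that the following holds for all $\ga\ge\ga_0$, all signals with $\sup|S|\le s_0\ga$, all $\xi_0$ and all compact $K\subset E$.
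\begin{itemize}
\item[a)] Almost surely, $e^{\ka t}\diam X_t(K)\to0$ as $t\to\infty$.
\item[b)] There is $C=C(\tau,s_0,\ka,\ga,\xi_0,K)$ such that for all $t\ge 0$,
$$P\left(\diam X_s(K)>e^{-cs}\mbox{ for some }s\ge t\right)\le Ce^{-ct}.$$
\item[c)] For every $x\in E$, almost surely, $\limsup_{t\to\infty}\frac1t\log\|\partial_xX_t(x)\|\le-\ka$.
\end{itemize}
\end{theo}

The number $0.3$ is the leak conductance. For large $\ga$, the excitable membrane thus forgets its past essentially at least as fast as a passive one.

We detect spikes in the usual way. Fix two levels $V_-<V_+$ and record a spike at each first passage through $V_+$ after a visit to $V_-$.

\begin{cor}\label{cor:spikes}
Under the assumptions of Theorem \ref{theo:hh} there are random times $t_1<t_2<\dots$, tending to infinity, with the following property. Almost surely, for every initial state, the spike train consists after some finite time of exactly one spike in each interval $[t_k,t_k+e^{-\ka t_k}]$.
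\end{cor}

Now let $S$ and $B$ be defined on all of $\R$. In the Ornstein-Uhlenbeck case take for $\xi$ the solution which is bounded in $L^2$. Write $X_{s,t}(x)$ for the solution starting from $x$ at time $s$.

\begin{cor}\label{cor:attr}
Under the assumptions of Theorem \ref{theo:hh}, almost surely, the limit
$$X^*_t=\lim_{s\to-\infty}X_{s,t}(x)$$
exists uniformly for $x$ in compact sets and does not depend on $x$. It solves the system, and every other solution satisfies $|X_t-X_t^*|=o(e^{-\ka t})$. If $S$ is $T$-periodic, the law of $X^*$ is invariant under the time shift by $T$.
\end{cor}

In other words, the random attractor is one point, and in the long run the state of the neuron is a function of the past stimulus alone.

\subsection{Networks of conductance-based neurons}\label{sec:net}

Consider $N$ compartments, belonging to one or several cells, with voltages $V=(V^1,\dots,V^N)$ and gates $y=(y^1,\dots,y^d)\in[0,1]^d$. The voltages solve
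$$
dV^i_t=\Big[-g_i(y_t)V_t^i+f_i(y_t)+\sum_jc_{ij}(V^j_t-V^i_t)\Big]dt+\ga\,\big(U^i_t\,dt+dW^i_t\big).\leqno{\rm(CB)}
$$
Gate $k$ is attached to a compartment $i(k)$. It is either \emph{kinetic} or \emph{instantaneous}:
$$
dy^k_t=\big[\al_k(V^{i(k)}_t)(1-y_t^k)-\beta_k(V^{i(k)}_t)\,y_t^k\big]dt\qquad\mbox{or}\qquad y_t^k=\chi_k(V_t^{i(k)}).
$$
We again write $E$ for the state space and $X=(V,y)$. Put $a_k=\al_k+\beta_k$. A kinetic gate with bounded $a_k$ is called \emph{saturating}. All other gates are called \emph{resetting}.

The process $W$ is an $N$-dimensional $(\F_t)$-Brownian motion with covariance matrix $\Sigma$, which may be singular. Let $d\eta_t=-\tau\eta_t\,dt+dW_t$. The signal $U$ is any progressively measurable process with
\begin{equation}\label{eq:U}
|U_t|\le s_0\,(1+|\eta_t|).
\end{equation}
The same $U$ and $W$ are used for all initial states. We assume the following, for some $\ka_0>0$.
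\begin{itemize}
\item[{\bf(H1)}] The functions $g_i,f_i$ are $C^1$ on $[0,1]^d$, $g_i\ge\ka_0$, and $c_{ij}\ge0$.
\item[{\bf(H2)}] The functions $\al_k,\beta_k\ge0$ and $0\le\chi_k\le1$ are $C^1$, with derivatives of at most exponential growth. The $\al_k,\chi_k$ are nondecreasing and the $\beta_k$ nonincreasing. Saturating gates satisfy $a_k\ge\ka_0$.
\item[{\bf(H3)}] The conductance $g_i$ depends only on the resetting gates attached to $i$.
\item[{\bf(H4)}] $\Sigma_{ii}>0$ for every \emph{gated} compartment, that is, every $i$ which carries a gate.
\end{itemize}

\begin{ex}\rm
An inactivation gate $h$ fits (H2) when it is replaced by $1-h$. The Hodgkin-Huxley, Traub-Miles, Wang-Buzs\'aki and Morris-Lecar neurons have only resetting gates. They may carry passive dendrites, which need no noise, and may be coupled by gap junctions. Since $f_i$ may depend on all gates, current-based synapses with first order kinetics are allowed, with any sign, strength and connection graph. The noises of different cells may be independent, correlated or identical.
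\end{ex}

\begin{theo}\label{theo:net}
Assume {\bf(H1)--(H4)} and fix $\tau,s_0>0$ and $0<\ka<\ka_0$. There are $\ga_0,c>0$ such that assertions a), b), c) of Theorem \ref{theo:hh} hold for {\rm(CB)}, for all $\ga\ge\ga_0$, all $\eta_0$, all $U$ satisfying (\ref{eq:U}) and all compact $K\subset E$. In b) one can take
$$C=C_\ga\Big(1+|\eta_0|+\sup_{x\in K}|x|\Big),$$
where $C_\ga$ does not depend on $U$, $\eta_0$ or $K$.
\end{theo}

The passive membrane shows that $\ka_0$ cannot be replaced by a larger number. We prove both corollaries in this generality, with spikes recorded in any gated compartment.

\subsection{A large input is not enough}

\begin{theo}\label{theo:sharp}
a) There is a smooth periodic signal $S$ such that, for all large $\ga$, {\rm(HH)} with the deterministic input $d\xi_t=\ga S(t)\,dt$ has two solutions with $\limsup_{t\to\infty}|V_t-V'_t|\ge\ga/100$.

b) There is a system {\rm(CB)} with $U=0$ which satisfies {\bf(H1)}, {\bf(H2)} and {\bf(H4)}, and in which one conductance depends on saturating gates, with the following property. For all large $\ga$ it has a solution whose top Lyapunov exponent is almost surely at least $1$.
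\end{theo}

By Theorem \ref{theo:hh}, the input $\ga(S(t)\,dt+\sigma\,dB_t)$ with the signal of a) gives a reliable response for large $\ga$, however small the fixed number $\sigma>0$ is.

\section{Discussing the mechanism and the range of the results}\label{sec:disc}

One might argue that a large input keeps the voltage away from the range where the gates are sensitive to it. This is not sufficient. The fraction of time spent in that range is of order $1/\ga$, but a gate acts on the voltage through a driving force of order $\ga$. The gain of the feedback loop therefore stays of order one, as in Theorem \ref{theo:sharp} b).

What helps in (HH) is that each gate is reset at one end of the voltage axis. As $\ga\to\infty$, the gates $n$ and $m$ approach $1_{\{V>0\}}$, so they switch where the rescaled driving force vanishes. The gate $h$ approaches $e^{-A_t}$, where $A_t$ is the time elapsed since the voltage was last negative. If a smooth path is shifted by $\de$, then $A_t$ changes by an amount of order $\de$. If a Brownian path is shifted, $A_t$ changes only by jumps. The change is still of order $\de$ in mean, but it is $o(\de)$ with high probability. Much of the proof is devoted to the rare exceptions.

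Our proof gives no usable value of $\ga_0$, and for networks $\ga_0$ may depend on their size. The voltage fluctuations are of order $\ga$, and we do not claim that $\ga_0$ lies in the physiological range. We do not treat moderate noise, low-pass filtered noise currents or Cox-Ingersoll-Ross type input.

\section{A gate driven by a Brownian motion}\label{sec:gate}

Fix one gate satisfying (H2) and drop the index $k$. For a bounded measurable path $w$, let $Y_{s,t}(w,y)$ be the value at time $t$ of the gate which starts from $y$ at time $s$ and sees the voltage $\ga w$:
\begin{equation}\label{eq:Y}
Y_{s,t}(w,y)=y\,e^{-\int_s^ta(\ga w)}+\int_s^t\al(\ga w_u)\,e^{-\int_u^ta(\ga w)}\,du .
\end{equation}
For an instantaneous gate put $Y_{s,t}(w,y)=\chi(\ga w_t)$ and $a=\infty$. The functional $Y$ is affine in $y$. By the comparison principle it is nondecreasing in $w$. Put
$$
O_{s,t}(w,\de)=\max_{y\in\{0,1\}}\big[Y_{s,t}(w+\de,y)-Y_{s,t}(w-\de,y)\big].
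$$
If two paths stay within $\de$ of $w$ and the initial values agree, the gate values at time $t$ differ by at most $O_{s,t}(w,\de)$. The symmetry $(w,y)\to(-w,1-y)$ exchanges the roles of $\al$ and $\beta$.

In this section $B$ is a real Brownian motion with variance parameter $\sigma^2>0$. The first estimate does not depend on the rates or on $\ga$.

\begin{lem}\label{lem:lip}
For every starting point of $B$ and all $t,\de,\ga>0$, we have $E\,O_{0,t}(B,\de)\le 40\,\de/(\sigma\sqrt t)$.
\end{lem}

\pf Absorbing $\ga\sigma$ into the rates, we may take $\ga=\sigma=1$. By symmetry it suffices to show that $F_t(x)=E_xY_{0,t}(B,0)$ is Lipschitz with constant $10/\sqrt t$. Let $P_s$ be the heat semigroup, with kernel $p_s$. If $0\le F\le1$, then $P_sF$ is Lipschitz with constant $(2\pi s)^{-1/2}$. This settles the instantaneous case.

For a kinetic gate put $q_u(z)=E_z\exp(-\int_0^ua(B))$, which is nonincreasing in $u$. By (\ref{eq:Y}) and the Markov property,
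$$
F_t=\int_0^tP_s(\al q_{t-s})\,ds=P_{t/2}F_{t/2}+\int_0^{t/2}P_s(\al q_{t-s})\,ds .
$$
The first term has Lipschitz constant at most $1/\sqrt t$. For the second, put $\la=2/t$ and recall that $s\mapsto|p_s'(z)|$ is the density of the passage time at level $|z|$. Hence
$$
\int_0^{t/2}|p_s'(z)|\,ds\le e\cdot e^{-\sqrt{2\la}|z|}=e\sqrt{2\la}\int_0^\infty e^{-\la s}p_s(z)\,ds .
$$
For $s\le t/2$ we also have $q_{t-s}\le q_{t/2}\le(1-e^{-1})^{-1}\int_0^\infty\la e^{-\la u}q_u\,du$. So the derivative of the second term is bounded by
$$
\frac{e\sqrt{2\la}}{1-e^{-1}}\int_0^\infty\!\!\int_0^\infty\la e^{-\la(s+u)}P_s(\al q_u)(x)\,ds\,du
=\frac{e\sqrt{2\la}}{1-e^{-1}}\int_0^\infty\la e^{-\la u}F_u(x)\,du\le\frac9{\sqrt t}.
$$
\halmos

\begin{lem}\label{lem:sing}
Suppose that the gate is resetting and that $B_0$ has a Lebesgue density. Then for every $H>0$,
$$
\frac1\de\Big(O_{0,H}(B,\de)+\int_0^H|B_t|\,O_{0,t}(B,\de)\,dt\Big)\longrightarrow0\quad\mbox{in probability}
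$$
as $\de\to0$ and $\ga\to\infty$, at any relative speed.
\end{lem}

\pf We may treat $y=0$ and $y=1$ separately. Write $B=x+b$ with $b_0=0$, and fix the path $b$. The function $x\mapsto F^\ga_t(x)=Y_{0,t}(x+b,y)$ is continuous and nondecreasing, with values in $[0,1]$. Let $\nu_t^\ga$ be its Stieltjes measure. Let ${\cal C}$ be the set of $x$ such that $-x$ is $b_0$, $b_H$ or the value of $b$ at a local extremum in $[0,H]$. This set is countable.

{\it Step 1: the limit of $F^\ga_t(x)$ for $t>0$ and $x\notin{\cal C}\cup\{-b_t\}$.} If the gate is instantaneous, or if $\al(+\infty)=\beta(-\infty)=\infty$, the limit exists and depends only on the sign of $x+b_t$.

Otherwise we may assume by symmetry that $\beta(-\infty)=\infty$ and that $\al$ is bounded. Let $\varphi_y$ solve $\dot\varphi=\al(+\infty)(1-\varphi)-\beta(+\infty)\varphi$ with $\varphi_y(0)=y$. If $x+b_t<0$, the limit is $0$. If $x+b>0$ on $[0,t]$, it is $\varphi_y(t)$. In the remaining case put $s^*=\sup\{s<t:x+b_s<0\}$. Since $x\notin{\cal C}$, this set is not empty and $x+b>0$ on $(s^*,t]$. The gate tends to $0$ at times arbitrarily close to $s^*$ from the left, and it grows at speed at most $\al(+\infty)$. So it tends to $0$ at $s^*$. On $(s^*,t]$ the rates converge boundedly. The limit is therefore $\varphi_0(t-s^*)$, and
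$$
t-s^*=T(x+b_t),\qquad\mbox{where}\quad T(z)=\inf\{s:b_t-b_{t-s}>z\}.
$$

{\it Step 2: the limit is a pure jump function.} For fixed $t$, $T$ is the passage time process of the Brownian motion $(b_t-b_{t-s})_{s\le t}$. By L\'evy's theorem it is almost surely the sum of its jumps (Karatzas and Shreve 1991, Section 6.2.A). These occur at local maximum values of that Brownian motion. As $\varphi_0$ is Lipschitz and nondecreasing, $\varphi_0\circ T$ is also the sum of its jumps. Thus in all cases $\nu^\ga_t$ converges vaguely to a measure $\nu_t$ carried by ${\cal C}\cup\{-b_t\}$. By Fubini's theorem, for almost every $b$ this holds for $t=H$ and for almost every $t$. By dominated convergence, the measures
$$
\mu^\ga(dx)=\nu^\ga_H(dx)+\int_0^H|x+b_t|\,\nu^\ga_t(dx)\,dt
$$
converge vaguely to a measure $\mu$. The weight $|x+b_t|$ removes the atom at $-b_t$, so $\mu$ is carried by the countable set ${\cal C}$.

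{\it Step 3.} For the chosen $y$, the quantity in the lemma is at most
$$
\de^{-1}\mu^\ga([x-\de,x+\de])+\int_0^HO_{0,t}(B,\de)\,dt .
$$
The second term tends to $0$ in $L^1$ by Lemma \ref{lem:lip}. Let $J$ be a compact set disjoint from ${\cal C}$, and $J^\de$ its closed $\de$-neighborhood. Then
$$
\int_J\de^{-1}\mu^\ga([x-\de,x+\de])\,dx\le2\mu^\ga(J^\de).
$$
The upper limit of the right side is at most $2\mu(J^{\vep})$ for each $\vep>0$, hence at most $2\mu(J)=0$. Such sets $J$ fill any bounded interval up to an arbitrarily small Lebesgue measure. So for almost every $b$ the first term tends to $0$ locally in Lebesgue measure. Since $B_0$ has a density and is independent of $b$, the lemma follows.\halmos

\section{Synchronization of conductance-based networks: proof of Theorem \ref{theo:net}}\label{sec:proof}

\subsection{Notation}

Let $\ga\ge1$ and $v=V/\ga$. Constants $C,c,p_0$ depend only on the network, $\Sigma$, $\tau$ and $s_0$. They never depend on $\ga$, $U$, $\eta_0$ or $K$. Assume that $K$ has at least two points. Choose one solution $(v,y)$ starting in $K$ as a reference, and write $(v',y')$ for any solution starting in $K$.

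The matrix $A(y)$ given by $(A(y)w)^i=-g_i(y)w^i+\sum_jc_{ij}(w^j-w^i)$ has nonnegative off-diagonal entries and row sums at most $-\ka_0$. Hence
\begin{equation}\label{eq:max}
\dot w_t=A(y_t)w_t+F_t\quad\Longrightarrow\quad|w_t|\le e^{-\ka_0t}|w_0|+\int_0^te^{-\ka_0(t-s)}|F_s|\,ds .
\end{equation}
Take any $\rho_0\ge\sup_K|v'_0-\eta_0|$ and apply (\ref{eq:max}) to $w=v'-\eta$. We get
\begin{equation}\label{eq:rho}
|v'_t-\eta_t|\le\rho_t:=e^{-\ka_0t}\rho_0+C_0\int_0^te^{-\ka_0(t-s)}(1+|\eta_s|)\,ds .
\end{equation}
In particular (CB), which is pathwise an ordinary differential equation for $(V-\ga W,y)$, has global solutions. Put $R_t=1+\rho_t+|\eta_t|$ and $R^*_n=\sup_{[n,n+1]}R$. Then $|v'_t|\le R_t$, and $dv_t=b_t\,dt+dW_t$ with $|b_t|\le CR_t$.

We need two estimates which are proved in the appendix. First,
\begin{equation}\label{eq:R}
E\exp\big(p\,(R_n^*)^2\big)\le\exp\big(Cp\,(1+e^{-cn}R_0^2)\big),\qquad0\le p\le p_0 .
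\end{equation}
This gives $E(R_n^*)^2\le C(1+e^{-cn}R_0^2)$, and $R_t=O(\sqrt{\log t})$ almost surely. Second, for $r\ge1$ put $v^{(r)}_t=v_0+W_t+\int_0^tb_s1_{\{R_s\le r\}}ds$. This process equals $v$ as long as $R\le r$. For a gated $i$, a bounded stopping time $T$ and a Borel set $\Gamma$ of paths,
\begin{equation}\label{eq:gir}
P\big((v^{(r),i}_{T+t})_{t\le H}\in\Gamma\,\big|\,\F_T\big)\le e^{Cr^2H}\,{\bf W}(\Gamma)^{1/2},
\end{equation}
where ${\bf W}$ is the law of a Brownian motion with variance parameter $\Sigma_{ii}$ starting from $v_T^{(r),i}$.

We measure the size of $X_t(K)$ by
$$
u_t=\sup_K|v'_t-v_t|,\qquad z^k_t=\sup_K|y'^k_t-y^k_t|,\qquad\Delta_t=\max\big(u_t,\ \max_k\omega_kz_t^k\big).
$$
Here $\omega_k=1$ for resetting gates and $\omega_k=\ga^{-1/2}$ for saturating gates. Then $\Delta_t>0$ and $\diam X_t(K)\le2\ga\Delta_t$. The difference $v'-v$ solves (\ref{eq:max}) with matrix $A(y')$ and $F=(A(y')-A(y))v+(f(y')-f(y))/\ga$. So (H3) gives
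\begin{equation}\label{eq:u}
u_t\le e^{-\ka_0(t-s)}u_s+C\sum_k\int_s^te^{-\ka_0(t-t')}\,\pi^k_{t'}\,z^k_{t'}\,dt',
\end{equation}
where $\pi^k=|v^{i(k)}|+1/\ga$ for resetting gates and $\pi^k=1/\ga$ for saturating gates.

Write $O^k_{s,t}(\de)$ for the oscillation $O_{s,t}(v^{i(k)},\de)$ of gate $k$. If $s=t_0\le\dots\le t_l=t$ and $u\le\de_j$ on $[t_j,t_{j+1}]$, then
\begin{equation}\label{eq:z}
z^k_t\le z_s^k\,e^{-\int_s^ta_k(\ga v^{i(k)})}+\sum_{j<l}O^k_{t_j,t}(\de_j).
\end{equation}
To see this, first change the initial value of the gate, keeping the path $v$. Then replace $v$ by $v'$ on one interval after the other. The two paths compared at step $j$ agree before $t_j$, and both are within $\de_j$ of $v$ afterwards.

The system restarted at a deterministic time $s$, with $X_s(K)$, $\eta_s$ and $\rho_s$ as data, satisfies the same assumptions conditionally on $\F_s$. Every estimate stated from time $0$ can therefore be used conditionally from time $s$.

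\subsection{A bound on expansion, uniform in $\ga$}

Put
$$G_n=\log\Big(\max\big(\Delta_n,\ \Delta_{n+1},\ \sup_{[n,n+1]}u\big)\big/\Delta_n\Big).$$

\begin{lem}\label{lem:growth}
For $0\le p\le p_0$ we have $E\,e^{pG_n}\le\exp\big(Cp\,(1+e^{-cn}R_0^2)\big)$.
\end{lem}

\pf We first estimate $G_0$. Fix an integer $r\ge1$, put $\Omega_r=\{R_0^*\le r\}$, and compute all oscillations $O^k$ along $v^{(r)}$. For a large constant $C_1$ define
$$
\de_j=2C_1r\Delta_0\,32^j,\qquad T_0=0,\qquad T_{j+1}=2\wedge\inf\{t:u_t\ge\de_j\},
$$
$$
Q_j(H)=\frac{C_1r}{\de_j}\sum_k\int_{T_j}^{T_j+H}O^k_{T_j,t}(\de_j)\,dt .
$$
Let $l\ge1$. On $\Omega_r\cap\{T_l\le1\}$, inequalities (\ref{eq:u}) and (\ref{eq:z}) give
$$
\de_{l-1}=u_{T_l}\le C_1r\Delta_0+\sum_{j<l}\de_j\,Q_j(T_l-T_j),
$$
and so $\sum_{j<l}32^{-(l-1-j)}Q_j(T_l-T_j)\ge\frac12$. Therefore one of the events
$$
E_{j,l}=\Big\{Q_j(T_l-T_j)\ge\tfrac14\,16^{\,l-1-j}\Big\}\in\F_{T_l},\qquad j<l,
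$$
occurs. By Lemma \ref{lem:lip}, Markov's inequality and (\ref{eq:gir}), applied to each gate,
$$
P(Q_j(H)\ge x\mid\F_{T_j})\le Ce^{Cr^2H}\big(r\sqrt H/x\big)^{1/2}.
$$
Put $\la=C_2r^2$. Since $Q_j$ is nondecreasing, for $C_2$ large enough we get
\begin{align*}
E\big[e^{-\la(T_l-T_j)}1_{E_{j,l}}\,\big|\,\F_{T_j}\big]&\le\int_0^\infty\la e^{-\la H}P\big(Q_j(H)\ge\tfrac14 16^{\,l-1-j}\,\big|\,\F_{T_j}\big)\,dH\\
&\le C\,C_2^{-1/4}\,4^{-(l-j)}\le4^{-(l-j)}.
\end{align*}
On $\Omega_r\cap\{T_l\le1\}$ we can descend from $l$ to $0$ and find a chain $0=j_0<\dots<j_m=l$ such that all events $E_{j_0,j_1},\dots,E_{j_{m-1},j_m}$ occur. There are $2^{l-1}$ chains. Conditioning successively along each of them,
$$
P(\Omega_r,\ T_l\le1)\le e^\la\,2^{l-1}\,4^{-l}\le e^{\la}\,2^{-l}.
$$

On $\Omega_r\cap\{T_l>1\}$ we have $u\le\de_l$ on $[0,1]$ and $z_1^k\le z_0^k+O^k_{0,1}(\de_l)$. By Lemma \ref{lem:lip} and (\ref{eq:gir}) again, $P(\max_kO^k_{0,1}(\de_l)>4^l\de_l)\le e^{Cr^2}2^{-l}$. Altogether,
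$$
P\big(\Omega_r,\ G_0>\log(4C_1r\,128^l)\big)\le e^{C_3r^2}2^{-l}.
$$
For $x\ge0$ choose $l=\lceil2((C_3+1)r^2+x)\rceil$. Then $P(\Omega_r,\ G_0>C(r^2+x))\le e^{-r^2-x}$. Summing over the values $r$ of $\lceil R_0^*\rceil$ gives $P(G_0>C((R_0^*)^2+x))\le e^{-x}$. The same bound holds for $G_n$ and $R_n^*$. The Cauchy-Schwarz inequality and (\ref{eq:R}) conclude the proof, with a smaller $p_0$.\halmos

To compensate for the expansion at large voltages, we put
$$D_t=\Delta_t\,e^{\Lambda R_t^2}.$$
For an integer $L$ we have $\log(D_L/D_0)\le\sum_{n<L}G_n+\Lambda R_L^2-\Lambda R_0^2$. Apply H\"older's inequality with $L+1$ factors, Lemma \ref{lem:growth} and (\ref{eq:R}). If $\Lambda\ge1$ and $p(L+1)\Lambda\le p_0$, this yields
$$
E(D_L/D_0)^p\le\exp\Big(p\big[C(L+R_0^2)+C\Lambda(1+e^{-cL}R_0^2)-\Lambda R_0^2\big]\Big).
$$
We fix $\Lambda=C+2$. There are then constants $L_0,p_1,C_*$ such that
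\begin{equation}\label{eq:D}
E(D_L/D_0)^p\le\exp\big(p\,(C_*L-R_0^2)\big)\qquad\mbox{for }L\ge L_0,\quad0\le p\le2p_1/L .
\end{equation}

\subsection{A control argument}

\begin{lem}\label{lem:control}
Let $r\ge1$ and suppose $R_0\le r$.
\begin{itemize}
\item[a)] There are $\theta(r),q(r)>0$ such that, with probability at least $q(r)$, every gated $v^i$ is $\ge r$ on one subinterval of $[0,1]$ of length $\theta/2$, and $\le-r$ on another.
\item[b)] Let $\de>0$. For every integer $t\ge t_0(r,\de)$ there are $q,\ga_1>0$, depending on $r,\de,t$, such that $P(D_t\le\de)\ge q$ for all $\ga\ge\ga_1$.
\end{itemize}
\end{lem}

\pf We make all solutions change sign together and very quickly. By (H4) there is a vector ${\bf e}$ in the range of $\Sigma$ with $|{\bf e}^i|\ge20r$ for all gated $i$. We use time steps of length $\theta$, to be fixed below. Put $j_{-1}=0$, $j_0=1$, $j_1=-1$. For $n\ge2$ let $j_n$ be the smallest number in $\{0,\dots,N\}$ such that
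\begin{equation}\label{eq:target}
|v^i_{n\theta}-W^i_{n\theta}+j_n{\bf e}^i|\ge10r\qquad\mbox{for all gated }i.
\end{equation}
It exists because each $i$ excludes at most one value, and it is $\F_{n\theta}$-measurable.

Let $0<\vep\le\frac14$. Let the path $\psi$ move linearly from $j_{n-1}{\bf e}$ to $j_n{\bf e}$ during the \emph{window} $[n\theta,(n+\vep)\theta]$, and stay constant on the \emph{plateau} $[(n+\vep)\theta,(n+1)\theta]$. Let $\Gamma_n$ be the event that $|W-\psi|\le1$ on $[n\theta,(n+1)\theta]$ and $|W-\psi|\le\frac12$ at the right endpoint. By the Cameron-Martin formula in the range of $\Sigma$, $P(\Gamma_n\mid\F_{n\theta})$ is bounded below on $\Gamma_0\cap\dots\cap\Gamma_{n-1}$ by a positive number depending only on $r,\theta,\vep$.

As long as these events occur, $|W|\le N|{\bf e}|+1$ and $|\eta|\le r+2\sup|W|$. Hence $R\le r'$, where $r'$ depends only on $r$. Choose $\theta\le\frac12$, with $1/\theta$ an integer, so small that during a time $2\theta$ the process $v-W$ moves by at most $1$ and the integral term in (\ref{eq:u}) is at most $1$. Then (\ref{eq:target}) also holds for $n=0,1$, and each gated $v^i$ has the following properties.
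\begin{itemize}
\item On every plateau $|v^i|\ge7r$, and the signs on the first two plateaus are opposite.
\item If the signs on two consecutive plateaus agree, then by convexity $|v^i|\ge7r$ also in the window between them.
\end{itemize}
Taking $\vep=\frac14$ and the event $\Gamma_0\cap\Gamma_1$ proves a).

For b), work on $\bigcap_{n<t/\theta}\Gamma_n$. On $[0,2\theta]$ we have $u\le3r$. As long as $u\le6r$, every $v'^i$ has the sign of $v^i$ and satisfies $|v'^i|\ge1$ on the plateaus and windows just described. We claim that each resetting gate then satisfies
\begin{equation}\label{eq:agree}
z^k_s\le C\vep+o(1)\qquad\mbox{for }2\theta\le s\le t,\quad s\in[(n+2\vep)\theta,(n+1)\theta],
\end{equation}
where $o(1)$ is deterministic and tends to $0$ as $\ga\to\infty$, for fixed $\vep$ and $t$.

This is clear if the gate is instantaneous, or if its total rate tends to infinity on the current plateau. By symmetry there remains the case where $\beta(-\infty)=\infty$, $\al$ is bounded and the current plateau is positive. Go back to the last negative plateau. At its end the gate is $o(1)$ for all solutions. The next window adds at most $\al(+\infty)\vep\theta$. From then until time $s$ all voltages are at least $\ga$, so the rates are within $o(1)$ of their limits at $+\infty$. This proves (\ref{eq:agree}).

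The times in $[2\theta,t]$ excluded from (\ref{eq:agree}) have measure at most $2\vep t$. Hence (\ref{eq:u}) gives
$$
u_s\le3r\,e^{-\ka_0(s-2\theta)}+Cr't\,(\vep+o(1)),\qquad s\ge2\theta .
$$
For small $\vep$ and large $\ga$ this is less than $4r$, so the condition $u\le6r$ persists up to time $t$. Now $t$ is the end of a plateau, and saturating gates have weight $\ga^{-1/2}$. Therefore
$$
D_t\le e^{\Lambda r'^2}\big(3r\,e^{-\ka_0(t-1)}+Cr't\,(\vep+o(1))\big).
$$
We choose first $t$ large, then $\vep$ small, then $\ga$ large.\halmos

\subsection{Contraction of small sets}

\begin{lem}\label{lem:local}
Let $0<\ka<\ka_0$. There are an integer $L$ and $p,\de_*,\ga_0>0$ such that
$$
E\,D_L^p\le e^{-p\ka L}D_0^p\qquad\mbox{whenever }D_0\le\de_*\mbox{ and }\ga\ge\ga_0 .
$$
\end{lem}

\pf We take $p=p_1/L$. If $R_0^2\ge(C_*+\ka_0)L$, the claim follows from (\ref{eq:D}). So assume $R_0^2<(C_*+\ka_0)L$. Fix $\ka'\in(\ka,\ka_0)$ and $\vep>0$ with $e^{-p_1\ka'}+\sqrt\vep\,e^{p_1C_*}\le e^{-p_1\ka}$. By (\ref{eq:D}) and the Cauchy-Schwarz inequality it suffices to obtain
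\begin{equation}\label{eq:goal}
P\big(D_L>e^{-\ka'L}D_0\big)\le\vep .
\end{equation}
Put $\ka_1=(\ka_0-\ka')/4$ and $\ell=\lceil\sqrt L\rceil$. For large $L$, uniformly in $\ga$, each of the following three events has probability at least $1-\vep/4$.
\begin{itemize}
\item[(i)] $\sup_{[0,L]}R\le L$ and $\Lambda R_L^2\le\ka_1L$. This follows from (\ref{eq:R}).
\item[(ii)] $\Delta_\ell\le e^{\ka_1L}D_0$. By (\ref{eq:D}) with $\ell$ in place of $L$, this fails with probability at most $\exp(p_1C_*-p_1\ka_1L/\ell)$.
\item[(iii)] The event of Lemma \ref{lem:control} a), for a suitable $r=r(\vep)$, occurs on some $[n,n+1]\subset[\ell,2\ell]$. Indeed $ER_n^2\le C$ for $n\ge\ell$. So with probability at least $1-2C/r^2$, at least half of these $n$ satisfy $R_n\le r$. The probability that $\ell/2$ such trials all fail is at most $(1-q(r))^{\ell/2}$.
\end{itemize}
We fix such an $L$, with moreover $2\ka_0\ell\le\ka_1L$ and $2C_4L\le e^{\ka_1L}$. The constant $C_4\ge1$ appears below and does not depend on $L$. Put
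$$
\de=e^{2\ka_1L}D_0,\qquad\Xi=\frac1\de\sum_k\Big(\omega_k\,O^k_{\ell,L}(\de)+\int_\ell^L\pi_t^k\,O^k_{\ell,t}(\de)\,dt\Big).
$$
On the event (i), $\Xi\to0$ in probability as $D_0\to0$ and $\ga\to\infty$, uniformly in all other data. To see this, use (\ref{eq:gir}) with $T=0$ and $r=H=L$ to replace $v^{i(k)}$ by a Brownian motion starting in $[-L,L]$. Its density at time $\ell$ is bounded by a fixed integrable function. Lemma \ref{lem:sing} then applies to the resetting gates. All remaining terms carry a factor $\ga^{-1}$ or $\ga^{-1/2}$ and are covered by Lemma \ref{lem:lip}.

Work on (i), (ii) and (iii). By (iii), every resetting gate satisfies $\exp(-\int_\ell^{2\ell}a_k(\ga v^{i(k)}))=o(1)$ as $\ga\to\infty$. As long as $u\le\de$ on $[\ell,t]$, with $t\le L$, inequalities (\ref{eq:u}) and (\ref{eq:z}) therefore give
\begin{align*}
u_t&\le C_4L\,\Delta_\ell\,e^{-\ka_0(t-2\ell)^+}+\de\,(C\Xi+o(1))\\
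&\le\de\,\Big(\tfrac12\,e^{-\ka_0(t-2\ell)^+}+C\Xi+o(1)\Big).
\end{align*}
For small $\de_*$ and large $\ga_0$, the error $C\Xi+o(1)$ is less than $\frac12e^{-\ka_0L}$ outside an event of probability $\vep/4$. Then $u$ does not reach $\de$ during $[\ell,L]$. By (\ref{eq:z}), and since $a_k\ge\ka_0$ for saturating gates, we also have
$$
\omega_kz_L^k\le\de\,\Big(\tfrac12\,e^{-\ka_0(L-\ell)}+\Xi+o(1)\Big).
$$
Thus $\Delta_L\le\de\,e^{-\ka_0(L-2\ell)}$, and by (i)
$$D_L\le e^{3\ka_1L-\ka_0(L-2\ell)}D_0\le e^{-\ka'L}D_0 .$$
This proves (\ref{eq:goal}).\halmos

\subsection{Proof of Theorem \ref{theo:net}}

Take $L,p,\de_*$ from Lemma \ref{lem:local}. From now on constants may also depend on $\ka$.

{\it Proof of b).} By Lemma \ref{lem:local}, $Z_n=(D_{nL}\wedge\de_*)^p$ is a supermartingale. By (\ref{eq:R}) there is $C_5\ge1$ such that $ER_n^2\le C_5+R_0^2/4$ for all large $n$. Put $r=2\sqrt{C_5}$. We can choose a large integer $m$ and $q>0$, and increase $\ga_0$, so that
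$$
EZ_m\le(1-q)Z_0\qquad\mbox{whenever }R_0\le r .
$$
Indeed, use Lemma \ref{lem:local} if $D_0\le\de_*$, and Lemma \ref{lem:control} b) with $\de=\de_*/2$ otherwise. Following Hairer, Mattingly and Scheutzow 2011, put
$$\Phi_n=\big(Z_{nm}\,(1+qR^2_{nmL}/C_5)\big)^{1/2}.$$
By the Cauchy-Schwarz inequality,
$$
(E\Phi_1)^2\le EZ_m\,\Big(1+q+\frac{qR_0^2}{4C_5}\Big)\le
\begin{cases}(1-q^2)\,\Phi_0^2&\mbox{if }R_0\le r,\\[2pt] \frac{1+2q}{1+4q}\,\Phi_0^2&\mbox{if }R_0>r.\end{cases}
$$
Iterating gives $E\Phi_n\le CR_0e^{-cn}$. By Markov's inequality, for some $c_1,c_2>0$,
\begin{equation}\label{eq:grid}
P\big(D_{nmL}>e^{-c_1n}\big)\le CR_0\,e^{-c_2n}.
\end{equation}

It remains to fill in the intermediate times. By (H2) and the gate equations, on $[j,j+1]$ we have $z^k_t\le z_j^k+C\ga e^{C\ga R_j^*}\sup_{[j,j+1]}u$. Hence
\begin{equation}\label{eq:between}
\log\Big(\sup_{[j,j+1]}\Delta\big/\Delta_j\Big)\le G_j+C_\ga R_j^* .
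\end{equation}
Let $n\ge C\log R_0$. By Lemma \ref{lem:growth} and (\ref{eq:R}), the sum of the right sides over $nmL\le j<(n+1)mL$ exceeds $c_1n/2$ with probability at most $C_\ga e^{-cn}$. Here $c$ does not depend on $\ga$, because $R_j^*$ has Gaussian tails. We combine this with (\ref{eq:grid}) and sum over $n$. This gives b), with constant $C_\ga R_0$, for $t\ge C\log R_0$. For smaller $t$ the bound is trivial once $c$ is small enough.

{\it Proof of a).} Suppose $M\ge1$ and $MD_0\le\de_*$. By Lemma \ref{lem:local}, the sequence $(e^{\ka nL}D_{nL})^p$, stopped when it first exceeds $(MD_0)^p$, is a supermartingale. So
\begin{equation}\label{eq:doob}
P\Big(\sup_ne^{\ka nL}D_{nL}>MD_0\Big)\le M^{-p}.
\end{equation}
By (\ref{eq:grid}), $D_{jmL}\to0$ almost surely. Apply (\ref{eq:doob}) from time $jmL$, and let first $j$ and then $M$ tend to infinity. We find $D_{nL}=O(e^{-\ka nL})$ almost surely. By the Borel-Cantelli lemma, the right side of (\ref{eq:between}) is almost surely $O(\log j)$. Thus $\limsup\frac1t\log\diam X_t(K)\le-\ka$. Since $\ka<\ka_0$ was arbitrary, a) follows.

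{\it Proof of c).} Apply (\ref{eq:doob}) to $K=\{x,x'\}$. Let $x'\to x$ along one of the free coordinates, which are the voltages and the kinetic gates. We have $D_0=O(|x'-x|)$ and $|X_t(x')-X_t(x)|\le\ga D_t$. By Fatou's lemma, and then letting $M\to\infty$,
$$\sup_ne^{\ka nL}\|\partial_xX_{nL}(x)\|<\infty\qquad\mbox{almost surely.}$$
The coefficients of the variational equation are bounded by $C_\ga e^{C\ga R_t}$. This is $o(t)$, since $R_t=O(\sqrt{\log t})$. Gronwall's inequality on the intervals $[nL,(n+1)L]$ gives c).\halmos

\subsection{Theorem \ref{theo:net} implies Theorem \ref{theo:hh}}\label{sec:implies}

Take $N=1$, the gates $n$, $m$, $1-h$, and $g=0.3+36n^4+120m^3h$. Since $x/(e^x-1)$ is decreasing, $\al_n$ and $\al_m$ are increasing, and so is $\beta_h$. The rates $\beta_n$, $\beta_m$, $\al_h$ are decreasing and unbounded. All three gates are therefore resetting, and (H1)--(H4) hold with $\ka_0=0.3$.

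For the first input in (\ref{eq:input}) put $W=\sqrt\tau B$. Then $\xi=M+\ga\eta$, where $\dot M=\tau(S-M)$, $M(0)=0$ and $\eta_0=\xi_0/\ga$. Hence $d\xi=\ga(U\,dt+dW)$ with $U=\dot M/\ga-\tau\eta$, and $|U|\le2\tau s_0+\tau|\eta|$. For the second input put $W=B$, $\eta_0=0$ and $U=S/\ga$. In both cases (\ref{eq:U}) holds with a constant independent of $\ga$.\halmos

\section{Proof of Corollaries \ref{cor:spikes} and \ref{cor:attr}.}\label{sec:cor}

{\bf Corollary \ref{cor:spikes}.} Let $V$ be the voltage of one reference solution in the gated compartment $i$, and put $\vep(t)=e^{-\ka t}$. Start at a time when $4\vep(t)<V_+-V_-$. Let $s_1<s_2<\dots$ be the successive first times at which
$$V_t\ge V_+-\vep(t)\quad(n\mbox{ odd}),\qquad V_t\le V_-+\vep(t)\quad(n\mbox{ even}).$$
These times are finite. Indeed $\liminf R_n<\infty$ by Fatou's lemma, so for all large $r$ the event of Lemma \ref{lem:control} a) occurs infinitely often.

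Almost surely $V$ is $\frac13$-H\"older on $[j,j+2]$ with constant $O(\log j)$. So $s_{n+1}-s_n$ is eventually bounded below by a multiple of $(\log s_n)^{-3}$. With $\vep_n=\vep(s_n)$, it follows that $\sum_n\vep_n^{1/4}<\infty$, and that $s_n+\vep_n<s_{n+1}$ eventually.

Given $\F_{s_n}$, the probability that $(-1)^{n+1}(W^i_{s_n+t}-W^i_{s_n})$ stays below $\vep_n^{3/4}$ for all $t\le\vep_n$ is at most $C\vep_n^{1/4}$. By the conditional Borel-Cantelli lemma this happens only finitely often. The drift of $V$ contributes $O(\vep_n\sqrt{\log s_n})$ over the same interval. So for large $n$, during $[s_n,s_n+\vep_n]$, the voltage $V$ exceeds $V_++\vep_n$ if $n$ is odd, and falls below $V_--\vep_n$ if $n$ is even.

By a), almost surely every solution satisfies $|V'_t-V_t|<\vep(t)$ eventually. For large even $n$ we conclude:
\begin{itemize}
\item $V'$ falls below $V_-$ during $[s_n,s_n+\vep_n]$, and stays below $V_+$ on $[s_n,s_{n+1}]$;
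\item $V'$ exceeds $V_+$ during $[s_{n+1},s_{n+1}+\vep_{n+1}]$, and stays above $V_-$ on $[s_{n+1},s_{n+2}]$.
\end{itemize}
So $V'$ has exactly one spike in $[s_n,s_{n+2}]$, and it lies in $[s_{n+1},s_{n+1}+\vep_{n+1}]$. We take $t_k=s_{2k+1}$.\halmos

\noindent{\bf Corollary \ref{cor:attr}.} Take $\eta$ stationary. For the Ornstein-Uhlenbeck input this corresponds to choosing $M(t)=\int_0^\infty S(t-r/\tau)e^{-r}dr$ in Section \ref{sec:implies}. Define the nonempty compact sets
$$
K_t=\Big\{(V,y)\in E:\ |V/\ga-\eta_t|\le1+C_0\int_{-\infty}^te^{-\ka_0(t-s)}(1+|\eta_s|)\,ds\Big\}.
$$
By (\ref{eq:rho}), $X_{s,t}(K_s)\subset K_t$. Moreover $X_{s,t}(K)\subset K_t$ for every compact $K$ once $s$ is negative enough. The radius of $K_s$ is $\F_s$-measurable and has a finite mean which does not depend on $s$. Apply b) conditionally from time $-n$, with the constant given in Theorem \ref{theo:net}. The Borel-Cantelli lemma shows that the decreasing compact sets $X_{-n,t}(K_{-n})$ shrink to a point $X_t^*$, for every $t$.

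This is the asserted limit, and $X_{s,t}(X^*_s)=X^*_t$. Forward convergence follows from a), applied to a sequence of compact sets exhausting $E$. Finally, $X^*$ is a functional of the input which commutes with time shifts. So it inherits the periodicity of the law of the input.\halmos

\section{Proof of Theorem \ref{theo:sharp}.}\label{sec:sharp}

{\bf a)} Let $S$ have period $T=0.1$, with $S=1-\phi$ on $[0,T]$. Here $\phi\ge0$ is a smooth pulse supported in $(0,10^{-4})$, with integral $0.01$. Then $v=V/\ga$ solves
$$
\dot v=1-\phi-gv+f/\ga,\qquad g=0.3+36n^4+120m^3h\le156.3 .
$$
We take $\ga$ large, so that in particular $|f|/\ga\le0.01$. We show that the period map leaves both sets
$$\{v\ge0.02,\ h\le0.02\}\qquad\mbox{and}\qquad\{0\le v\le0.008\}$$
invariant, which proves a).

Start in the first set. As long as $v\ge0.005$, we keep $h\le0.02$, and so $g\le40$. Thus $v$ dominates the solution of $\dot w=0.99-\phi-40w$, $w(0)=0.02$. This solution satisfies $w\ge0.01$ on $[0,T]$ and $w(T)\ge0.02475-0.015\,e^{-2}>0.02$.

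Start in the second set. While $|v|\le0.011$ we have $|\dot v+\phi|\le3$. So $-0.011\le v\le-0.001$ at the end of the pulse. Afterwards $0.99\le\dot v\le3$ until $v$ reaches $0$, which happens before $T$, and from then on $v\ge0$. The voltage spends a time at least $1/6000$ below $-0.0005\ga$, which brings $h$ above $0.99$. Since $\beta_h\le1$, we have $h\ge0.99e^{-0.1}>0.89$ for the rest of the period. Suppose that $v$ reaches $0.008$ after the pulse, and consider the first such time. Then $v\ge0.004$ during the preceding $0.002$ time units, so $n,m\ge0.99$ and $g\ge138$. This gives $\dot v\le1.01-138\cdot0.008<0$, a contradiction.

{\bf b)} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For a standard Brownian motion $B$ and a constant $M>0$ consider
$$
\left\{\begin{array}{l}
dV^1=-\big[2-\chi(V^1)\tanh(M(y^1-y^2))\big]V^1dt+\ga\,dB,\\[2pt]
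dV^2=-2V^2dt+\ga\,dB,\\[2pt]
dy^i=(\chi(V^i)-y^i)\,dt,\qquad i=1,2 .
\end{array}\right.
$$
The gate $\chi(V^1)$ is instantaneous and $y^1,y^2$ are saturating. Conditions (H1), (H2), (H4) hold with $\ka_0=1$. The solution starting from $0$ has $y^1=y^2$ and $V^1=V^2=\ga\eta$, where $d\eta=-2\eta\,dt+dB$. An infinitesimal perturbation $(\ga\hat v,\hat y)$ of $(V^1,y^1)$ solves
$$
\frac{d\hat v}{dt}=-2\hat v+M\chi(\ga\eta)\,\eta\,\hat y,\qquad\frac{d\hat y}{dt}=-\hat y+\ga\chi'(\ga\eta)\,\hat v .
$$
The off-diagonal coefficients are nonnegative. Starting from $(1,0)$, both $e^{2t}\hat v$ and $e^{2t}\hat y$ are therefore nondecreasing, and
$$
\hat v_{k+2}\ge e^{-4}(1+MQ^\ga_k)\,\hat v_k,\qquad Q_k^\ga=\int_k^{k+1}\ga\chi'(\ga\eta_s)\,ds\ \int_{k+1}^{k+2}\chi(\ga\eta_s)\,\eta_s\,ds .
$$
By the ergodic theorem for $\eta$, the Lyapunov exponent is at least $-2+\frac12E\log(1+MQ_0^\ga)$, the expectation being taken in the stationary regime. As $\ga\to\infty$, $Q_0^\ga$ converges almost surely to the product $Q$ of $\int_1^2\eta_s^+ds$ and the local time of $\eta$ at $0$ up to time $1$. Since $P(Q>0)>0$, we can fix $M$ with $E\log(1+MQ)>6$. By Fatou's lemma the exponent is at least $1$ for all large $\ga$.\halmos

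\section{Appendix: Two standard estimates}

{\it Proof of (\ref{eq:R}).} Write $\eta_t=e^{-\tau t}\eta_0+\bar\eta_t$ and $\zeta_j=\sup_{[j,j+1]}|\bar\eta|$. We have
$$\zeta_j\le|\bar\eta_j|+2\sup_{t\in[j,j+1]}|W_t-W_j|,$$
so $\sup_jE\exp(c\zeta_j^2)<\infty$ for some $c>0$. By (\ref{eq:rho}),
$$
R_n^*\le Ce^{-cn}R_0+\bar R_n,\qquad\bar R_n=C\Big(1+\sum_{j\le n}e^{-\ka_0(n-j)}\zeta_j\Big).
$$
By convexity, $\sup_nE\exp(2p_0\bar R_n^2)<\infty$ for small $p_0$. Jensen's inequality then gives $E\exp(2p\bar R_n^2)\le e^{Cp}$ for $p\le p_0$, and (\ref{eq:R}) follows.

{\it Proof of (\ref{eq:gir}).} Put $\sigma=\Sigma_{ii}^{1/2}$ and $\vartheta_s=\sigma^{-1}b^i_s1_{\{R_s\le r\}}$, so that $|\vartheta|\le Cr$. Let
$$
Z=\exp\Big(-\sigma^{-1}\int_T^{T+H}\vartheta_s\,dW^i_s-\frac12\int_T^{T+H}\vartheta_s^2\,ds\Big).
$$
By Girsanov's theorem, under $Z\cdot P$ and given $\F_T$, the path in (\ref{eq:gir}) has law ${\bf W}$. By the Cauchy-Schwarz inequality the left side of (\ref{eq:gir}) is at most ${\bf W}(\Gamma)^{1/2}E[Z^{-1}\mid\F_T]^{1/2}$. Finally $E[Z^{-1}\mid\F_T]\le e^{Cr^2H}$.\halmos

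\end{document}
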